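\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dspin}{D^{\mathrm{spin}}}
\newcommand{\Dsign}{D^{\mathrm{sign}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
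\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\AS}{AS}

\begin{document}

\title{Winding numbers, rho-invariants and the Baum-Connes conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a torsion-free discrete group whose Baum-Connes map is
bijective. A theorem of Piazza and Schick, extending work of Keswani, says that
\begin{itemize}
\item the Atiyah-Patodi-Singer rho-invariant,
\item the Cheeger-Gromov $L^2$-rho invariant,
\item Lott's delocalized eta invariant of a finite non-trivial conjugacy class
\end{itemize}
are zero for the spin Dirac operator of a metric of positive scalar curvature,
and are homotopy invariants for the signature operator. The hypothesis refers
to the maximal $C^*$-algebra in the first two cases and to the reduced one in
the third.

We give one short proof of all these statements. It uses no bordism theory, no
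index theorem on manifolds with boundary and no structure group. The
Baum-Connes hypothesis forces a single winding number to vanish. The
Hilsum-Skandalis construction is replaced by the off-diagonal perturbation
$f^*e^{-\Delta}$ on the upper half of the de Rham complex, which is shown to
give an invertible operator by integration by parts.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

We fix a discrete group $\Gamma$. The letter $M$ stands for a closed oriented
Riemannian manifold of dimension $n=2m-1$, possibly disconnected, together with
a map $u\colon M\to B\Gamma$. The associated $\Gamma$-covering is $\tilde M$,
and $\mathcal F\subset\tilde M$ is a fundamental domain. Two pairs $(M,u)$ and
$(M',u')$ are \emph{oriented $\Gamma$-homotopy equivalent} if $u'\simeq u\circ f$
for some orientation preserving homotopy equivalence $f\colon M'\to M$.

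By a \emph{Dirac-type operator} we mean the Dirac operator $D$ of a Hermitian
Clifford module $E$ with a unitary Clifford connection. The examples that
matter are the spin Dirac operator $\Dspin$ and the odd signature operator
$\Dsign$. We write
\[
\mu_{\max}\colon K_*(B\Gamma)\to K_*(C^*\Gamma),\qquad
\mu_{\rm red}\colon K_*(B\Gamma)\to K_*(C^*_{\rm red}\Gamma)
\]
for the assembly maps of the maximal and of the reduced group $C^*$-algebra.
Our aim is a simple proof of Theorems \ref{thm:APS}, \ref{thm:L2} and
\ref{thm:deloc}, which together form the main result of Piazza and Schick
\cite{PS}.

\subsection{The Atiyah-Patodi-Singer rho-invariant}

The eta invariant of a Dirac-type operator \cite{APS,BF} is
\[
\eta(D)=\frac1{\sqrt\pi}\int_0^\infty\Tr\bigl(De^{-rD^2}\bigr)\frac{dr}{\sqrt r}.
\]

\begin{definition}
For a representation $\lambda\colon\Gamma\to U(d)$, let $D_\lambda$ be $D$ with
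coefficients in the flat bundle $\tilde M\times_\lambda\CC^d$. For two
representations of the same dimension put
$\rho_{\lambda_1-\lambda_2}(D)=\eta(D_{\lambda_1})-\eta(D_{\lambda_2})$.
\end{definition}

\begin{theorem}\label{thm:APS}
Let $\Gamma$ be torsion-free, with $\mu_{\max}$ bijective.
\begin{enumerate}
\item If $M$ is spin with positive scalar curvature, then
$\rho_{\lambda_1-\lambda_2}(\Dspin)=0$.
\item $\rho_{\lambda_1-\lambda_2}(\Dsign)$ takes the same value on oriented
$\Gamma$-homotopy equivalent pairs.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) was first proved by Keswani \cite{Kes1}. After \cite{PS}, other proofs
were given by Higson and Roe \cite{HR} and by Deeley and Goffeng \cite{DG}.
References to the earlier results of Neumann, Mathai and Weinberger can be found
in \cite{DG}.
\end{remark}

\subsection{The $L^2$-rho invariant}

Let $\tilde D$ be the lift of $D$ to $\tilde M$, and let $k_r(x,y)$ be the
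Schwartz kernel of $\tilde De^{-r\tilde D^2}$. For a bounded class function
$\tau$ on $\Gamma$ we set
\begin{equation}\label{eq:eta-tau}
\eta_\tau(D)=\frac1{\sqrt\pi}\int_0^\infty\Bigl(\sum_{\gamma\in\Gamma}
\tau(\gamma)\int_{\mathcal F}\tr k_r(x,\gamma x)\,dx\Bigr)\frac{dr}{\sqrt r}.
\end{equation}
The sum converges by the Gaussian decay of $k_r$. As $r\to0$ it has the same
asymptotic expansion as $\tau(1)\Tr(De^{-rD^2})$, which is $O(\sqrt r)$
\cite{BF}. The integral also converges at infinity when $\tau$ is a linear
combination of tracial states of $C^*\Gamma$; the usual argument is recalled in
the proof of Lemma \ref{lem:limit-eps}.

\begin{definition}
Let $\tau_\Gamma$ be the canonical trace, that is, the characteristic function
of $\{1\}$. The $L^2$-rho invariant of Cheeger and Gromov \cite{CG} is
$\rho_{(2)}(D)=\eta_{\tau_\Gamma}(D)-\eta(D)$.
\end{definition}

\begin{theorem}\label{thm:L2}
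Let $\Gamma$ be torsion-free, with $\mu_{\max}$ bijective.
\begin{enumerate}
\item If $M$ is spin with positive scalar curvature, then $\rho_{(2)}(\Dspin)=0$.
\item $\rho_{(2)}(\Dsign)$ takes the same value on oriented $\Gamma$-homotopy
equivalent pairs.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) is again due to Keswani \cite{Kes2}. Part (1) is attributed in
\cite{PS} to unpublished work of Higson and Schick. Benameur and Roy \cite{BR}
reproved both parts by a semifinite version of the method of \cite{HR}.
\end{remark}

\subsection{Delocalized eta invariants}

\begin{definition}
Let $\ip g\ne\{1\}$ be a finite conjugacy class. Lott's delocalized eta invariant
$\eta_{\ip g}(\tilde D)$ \cite{Lott} is given by \eqref{eq:eta-tau}, with $\tau$
the characteristic function of $\ip g$.
\end{definition}

\begin{theorem}\label{thm:deloc}
Let $\Gamma$ be torsion-free, with $\mu_{\rm red}$ bijective.
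\begin{enumerate}
\item If $M$ is spin with positive scalar curvature, then
$\eta_{\ip g}(\tilde D^{\rm spin})=0$.
\item $\eta_{\ip g}(\tilde D^{\rm sign})$ takes the same value on oriented
$\Gamma$-homotopy equivalent pairs.
\end{enumerate}
\end{theorem}

\begin{remark}
This theorem first appeared in \cite{PS}. For invertible operators, Xie and Yu
\cite{XY} developed another approach, through a determinant map on higher
rho-invariants.
\end{remark}

\subsection{General principle of the proof}

Each of the three invariants is a linear combination of differences
$\eta_{\tau_1}-\eta_{\tau_0}$, with $\tau_0$ and $\tau_1$ tracial states. We
therefore prove the following statement.

\begin{theorem}\label{thm:main}
Let $A$ be $C^*\Gamma$ or $C^*_{\rm red}\Gamma$. Assume that the assembly map
$\mu\colon K_*(B\Gamma)\to K_*(A)$ is surjective in degree $0$ and injective in
degree $1$. Then each of the following numbers is independent of the tracial
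state $\tau$ of $A$:
\begin{enumerate}
\item $\eta_\tau(\Dspin)$, if $M$ is spin with positive scalar curvature;
\item $\eta_\tau(\Dsign_M)-\eta_\tau(\Dsign_{M'})$, if $(M,u)$ and $(M',u')$ are
oriented $\Gamma$-homotopy equivalent.
\end{enumerate}
\end{theorem}

From now on $A$ is one of these two algebras, $\LL=E\Gamma\times_\Gamma A$ is the
Mishchenko bundle, and $\D$ is the operator $D$ with coefficients in $u^*\LL$.
The proof has three steps.

\begin{enumerate}
\item Two tracial states come from two homomorphisms $\pi_0,\pi_1$ of $A$ into one
$\mathrm{II}_1$ factor. Over this factor the two flat bundles can be
trivialized, so $\pi_0(\D)$ and $\pi_1(\D)$ are joined by a straight line.
\item If a bounded perturbation $\D+C$ is invertible, the corresponding line
gives a loop of unitaries. Its winding number is a difference of truncated eta
invariants plus a heat trace term. By the hypothesis on $\mu$, this winding
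number is zero. For $C=0$ the heat trace term tends to a characteristic number,
which is zero as well. This settles the case of positive scalar curvature.
\item For a homotopy equivalence we write down an operator $C$ such that $\D+tC$
is invertible for every $t>0$. As $t$ leaves $0$, half of the kernel moves up and
half moves down. Hence the eta invariants do not jump, and we can let $t\to0$ in
step 2.
\end{enumerate}

\subsection{Relation to earlier proofs}

The proof in \cite{PS} rests on rational bordism theory, on an
Atiyah-Patodi-Singer index theorem over $C^*$-algebras for perturbed operators,
and, in the spin case, on Stolz's theorem. The proofs in \cite{HR,BR,DG} each
treat one of the invariants. They construct a group of geometric cycles and use
index theory on manifolds with boundary to show that the invariant is defined on
it. Here all of this is replaced by Proposition \ref{prop:winding}. For the
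signature operator, \cite[\S\S9--10]{PS} and \cite{Wahl2} follow Hilsum and
Skandalis \cite{HiSk}. They thicken $f$ to a submersion and then deform the
differential, the quadratic form and the inner product. Here this is replaced by
formula \eqref{eq:C} and Lemmas \ref{lem:kernel} and \ref{lem:limit-t}.

Several ideas are borrowed.
\begin{itemize}
\item Relating rho-invariants to winding numbers is Keswani's idea \cite{Kes1}.
The expression $\Phi_\eps$ of Section \ref{sec:inj} is the one in the spectral
flow formulas of Getzler \cite{Ge} and Carey-Phillips \cite{CP}; for its
treatment by winding numbers see Wahl \cite{Wahl1}.
\item The trivialization of flat bundles over a $\mathrm{II}_1$ factor and the
use of a cylinder algebra are taken from Antonini, Azzali and Skandalis
\cite{AAS}. Following a suggestion in \cite{APS}, they compute rho-invariants
modulo $\mathbb Z$ in this way. Such trivializations, with a Chern-Simons
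correction, also appear in \cite{DG}. These two papers are the closest to
Sections \ref{sec:surj} and \ref{sec:inj}.
\item The acyclic mapping cone of $f^*$ lies behind the analytic proofs of
homotopy invariance in \cite{KM,HiSk}, and also behind Lemma \ref{lem:kernel}.
\item From \cite{PS} we keep the plan of perturbing first and removing the
perturbation afterwards, and the idea of smoothing the pull-back by a function
of the Laplacian. Lemma \ref{lem:limit-t} is a von Neumann form of the crossing
form argument for spectral flow \cite{RS}.
\end{itemize}
To our knowledge, the new points are the linear perturbation \eqref{eq:C} with
its proof of invertibility, and the observation that the cylinder algebra gives
the real-valued vanishing theorem directly. No result of \cite{PS} is used.

\subsection{Plan of the paper}

{\bf Section \ref{sec:index}} lists the standard facts that we need; none of them
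involves a boundary. The surjectivity of $\mu$ is used in {\bf Section
\ref{sec:surj}} and its injectivity in {\bf Section \ref{sec:inj}}. In {\bf
Section \ref{sec:sign}} we construct the perturbation of the signature operator,
and in {\bf Section \ref{sec:limit}} we remove it again. The theorems are deduced
in {\bf Section \ref{sec:end}}. {\bf Appendix \ref{sec:app}} contains two routine
verifications for Section \ref{sec:index}.

\section{Index theory: the results used}\label{sec:index}

For $\eps>0$ we use the functions
\[
U_\eps(x)=-\exp\bigl(i\pi\erf(\eps x)\bigr),\qquad
h_\eps(x)=\sgn(x)-\erf(\eps x),
\]
where $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-y^2}dy$ and $\sgn(0)=0$. The function
$U_\eps-1$ is a Schwartz function, and
\begin{equation}\label{eq:h}
h_\eps(x)=\frac1{\sqrt\pi}\int_{\eps^2}^\infty xe^{-rx^2}\frac{dr}{\sqrt r},
\qquad |h_\eps(x)|\le e^{-\eps^2x^2},
\end{equation}
\begin{equation}\label{eq:hU}
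e^{i\pi h_\eps(x)}U_\eps(x)=1\quad\text{for }x\neq0.
\end{equation}

\subsection{The index class}

References for this subsection are \cite{MF,Ka,Sch}. Let $\mathfrak A$ be a unital
$C^*$-algebra and $\kappa\colon M\to X$ a smooth map to a closed manifold. Let
$\W\to X$ be a smooth bundle of Hilbert $\mathfrak A$-modules with fibre
$\mathfrak A$ and with a unitary connection. The twisted operator $D_{\kappa^*\W}$
on the Hilbert module $L^2(M;E\otimes\kappa^*\W)$ is regular and self-adjoint. Its
resolvent is compact and its heat kernel is smooth. The compact operators on this
module are Morita equivalent to $\mathfrak A$. The index class is the Kasparov
pairing of the bundle with the K-homology class of $D$:
\begin{equation}\label{eq:index}
\Ind D_{\kappa^*\W}:=[U_\eps(D_{\kappa^*\W})]=\ip{[\W],\kappa_*[D]}
\in K_1(\mathfrak A).
\end{equation}
Adding a bounded self-adjoint operator changes this unitary by a homotopy. By
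\eqref{eq:hU}, the index class is zero if the sum is invertible.

The group $K_*(B\Gamma)$ is the direct limit over the finite subcomplexes of
$B\Gamma$. Every finite complex is, up to homotopy, a retract of a closed manifold,
namely the double of a regular neighbourhood. Two consequences follow.
\begin{itemize}
\item Each class in $K_*(B\Gamma)$ has the form $v_*y$, with $X$ a closed manifold,
$v\colon X\to B\Gamma$ and $y\in K_*(X)$.
\item If $u_*[D]=0$, then $u\simeq v\circ\kappa$ with $X$ a closed manifold,
$\kappa\colon M\to X$ smooth and $\kappa_*[D]=0$.
\end{itemize}
The assembly map is given by $\mu(v_*y)=\ip{[v^*\LL],y}$. In particular
$\mu(u_*[D])=\Ind\D$.

\subsection{Winding numbers}

Let $N$ be a $\mathrm{II}_1$ factor with normalized trace $\tr_N$. Recall that
$\tr_N$ identifies $K_0(N)$ with $\RR$. Put
\[
\K_N=\K(L^2(M;E))\otimes N\ \subset\ N_\infty=\mathcal B(L^2(M;E))\,\bar\otimes\,N .
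\]
These algebras act on $L^2(M;E)\otimes L^2(N)$, where we write $D$ for
$D\otimes1$. Let $\Tr$ be the product trace on $N_\infty$. Let
$\J\subset N_\infty$ be its trace ideal, with the norm $\norm a+\Tr|a|$.

\begin{lemma}\label{lem:calculus}
Let $g$ be a Schwartz function. Then $V\mapsto g(D+V)$ is a continuous map from the
self-adjoint part of $N_\infty$ to $\J$. Along a line $B_s=D+V+sW$ it is $C^1$, and
for every bounded continuous $\phi$
\[
\Tr\Bigl(\phi(B_s)\frac d{ds}g(B_s)\Bigr)=\Tr\bigl(W\phi(B_s)g'(B_s)\bigr).
\]
\end{lemma}

The proof is recalled in Appendix \ref{sec:app}. The \emph{winding number} of a
$C^1$ path of unitaries $Y_s\in1+\J$ is
\[
w(Y)=\frac1{2\pi i}\int_0^1\Tr(Y_s^{-1}\dot Y_s)\,ds .
\]
It is additive under pointwise products. If $Y$ is a loop in $1+\K_N$ based at $1$,
then $w(Y)$ depends only on the class of $Y$ in $K_1(C_0((0,1),\K_N))$; see
\cite[\S1]{HaSk} and \cite[\S3]{Wahl1}.

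\subsection{The local term}

Let $\omega_0,\omega_1$ be smooth one-forms on $M$ with values in the skew-adjoint
part of $N$. Put $\omega_s=(1-s)\omega_0+s\omega_1$. Let $F_s$ be the curvature of
$d+\omega_s$, and let $D_s=D+c(\omega_s)$ be the twisted Dirac operator; $c$ denotes
Clifford multiplication. The Chern-Simons form
\[
\CS(\omega_0,\omega_1)=\frac1{2\pi i}\int_0^1
\tr_N\bigl(\dot\omega_s\,e^{F_s/2\pi i}\bigr)\,ds
\]
transgresses the Chern character. It is therefore closed when $F_0=F_1=0$. Let
$\AS(D)$ be the Atiyah-Singer form of $D$. It is closed, and the index theorem in
odd dimensions \cite{APS,BD} reads
\begin{equation}\label{eq:AS}
\ip{\xi,[D]}=\int_M\AS(D)\wedge\ch(\xi),\qquad \xi\in K^1(M).
\end{equation}
The sign conventions in this formula and the next will play no role.

\begin{proposition}\label{prop:local}
$\displaystyle\lim_{\eps\to0}\frac\eps{\sqrt\pi}\int_0^1
\Tr\bigl(\dot D_se^{-\eps^2D_s^2}\bigr)ds=\int_M\AS(D)\wedge\CS(\omega_0,\omega_1)$.
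\end{proposition}

With a matrix algebra in place of $N$, this is the classical local formula for the
variation of the eta invariant, see \cite[\S2]{BF} and \cite{Ge}. The case of $N$
follows formally, as explained in Appendix \ref{sec:app}.

\begin{corollary}\label{cor:local}
Suppose that $\kappa_*[D]=0\in K_1(X)$ and that $\omega_0,\omega_1$ are pulled back by
$\kappa$ from flat connection forms on $X$. Then the limit in Proposition
\ref{prop:local} is zero.
\end{corollary}

\begin{proof}
The Chern-Simons form is the pull-back of a closed odd form on $X$. The classes
$\ch(\xi)$ with $\xi\in K^1(X)$ span $H^{\rm odd}(X;\CC)$. By \eqref{eq:AS},
$\int_M\AS(D)\wedge\kappa^*\ch(\xi)=\ip{\xi,\kappa_*[D]}=0$.
\end{proof}

\section{Surjectivity of the Baum-Connes map and traces}\label{sec:surj}

Fix two tracial states $\tau_0,\tau_1$ of $A$. Both lemmas of this section are
known. The argument for the first is that of \cite{AAS}, and the second is a form
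of Atiyah's $L^2$-index theorem.

\begin{lemma}\label{lem:trivial}
Let $X$ be a closed manifold and $v\colon X\to B\Gamma$ a map. There are a
$\mathrm{II}_1$ factor $N$ and unital $*$-homomorphisms $\pi_0,\pi_1\colon A\to N$
such that $\tr_N\circ\pi_j=\tau_j$ and the bundles $v^*\LL\otimes_{\pi_j}N$ have
smooth unitary trivializations.
\end{lemma}

\begin{proof}
Take the tracial free product of the GNS von Neumann algebras of $\tau_0$ and
$\tau_1$ with the von Neumann algebra of the free group of rank two. This is a
$\mathrm{II}_1$ factor $N$, and it comes with maps $\pi_j$ inducing the traces
$\tau_j$.

By the K\"unneth formula, the Chern-Weil character
$K_0(C(X)\otimes N)\to H^{\rm even}(X;\RR)$ is an isomorphism \cite[\S3.5]{AAS}. So
the flat bundles $v^*\LL\otimes_{\pi_j}N$ have the same class as $X\times N$. Two
full finitely generated projective modules with the same class in $K_0$ become
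isomorphic after taking $k$ copies of each, for some $k\geq1$
\cite[Lemma 2.2]{AAS}. Choose $k$ that works for both bundles. Replace $N$ by
$M_k(N)$ and $\pi_j$ by $\pi_j\otimes1_k$. Both bundles are now trivial. By
approximation and polar decomposition, the trivializations can be made smooth and
unitary.
\end{proof}

\begin{lemma}\label{lem:traces}
If $\mu$ is surjective in degree $0$, then $\tau_0$ and $\tau_1$ induce the same map
$K_0(A)\to\RR$.
\end{lemma}

\begin{proof}
Write a given class as $\ip{[v^*\LL],y}$ with $y\in K_0(X)$, and apply Lemma
\ref{lem:trivial}. The image of the class under $\pi_j$ is
$\ip{[X\times N],y}\in K_0(N)$, which does not depend on $j$. Now apply $\tr_N$.
\end{proof}

\section{Injectivity of the Baum-Connes map and a winding number}\label{sec:inj}

\subsection{Geometric set-up}\label{subsec:setup}

Assume that $\mu$ satisfies the hypothesis of Theorem \ref{thm:main}. Let $D$ be a
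Dirac-type operator with $\Ind\D=0$, and let $\E=L^2(M;E\otimes u^*\LL)$. By
injectivity, $u_*[D]=0$. We may therefore assume that $u=v\circ\kappa$, with
$\kappa\colon M\to X$ a smooth map to a closed manifold and
\begin{equation}\label{eq:zero}
\kappa_*[D]=0\in K_1(X).
\end{equation}
Choose $N$, $\pi_j$ and trivializations $\theta_j$ over $X$ as in Lemma
\ref{lem:trivial}. They turn the two flat connections into connections
$d+\omega_0$ and $d+\omega_1$ on $X\times N$. They also identify
$\E\otimes_{\pi_j}N$ with the Hilbert module $L^2(M;E)\otimes N$. We obtain
$*$-homomorphisms, again called $\pi_j$, from the bounded adjointable operators on
$\E$ to $N_\infty$. They map $\K(\E)$ to $\K_N$. The operator $\D$ goes over into
$D_j$, where
\[
D_s=D+c(\kappa^*\omega_s),\qquad\omega_s=(1-s)\omega_0+s\omega_1 .
\]

For a bounded self-adjoint operator $C$ on $\E$ we put
\[
B_s=D_s+(1-s)\pi_0(C)+s\pi_1(C),
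\]
\[
\Phi_\eps(C)=\Tr h_\eps(B_1)-\Tr h_\eps(B_0)
+\frac{2\eps}{\sqrt\pi}\int_0^1\Tr\bigl(\dot B_se^{-\eps^2B_s^2}\bigr)ds .
\]
The traces exist by \eqref{eq:h} and Lemma \ref{lem:calculus}.

\begin{lemma}\label{lem:limit-eps}
$\lim_{\eps\to0}\Phi_\eps(0)=\eta_{\tau_1}(D)-\eta_{\tau_0}(D)$.
\end{lemma}

\begin{proof}
The integral term tends to $0$ by \eqref{eq:zero} and Corollary \ref{cor:local}. On
the diagonal, the kernel of $\D e^{-r\D^2}$ is $\sum_\gamma k_r(x,\gamma x)\gamma$.
Hence $\Tr(D_je^{-rD_j^2})$ is the bracket in \eqref{eq:eta-tau} for $\tau=\tau_j$.
By \eqref{eq:h}, the spectral theorem and Fubini's theorem, the part of
\eqref{eq:eta-tau} over $[\eps^2,\infty)$ converges absolutely and equals
$\Tr h_\eps(D_j)$.
\end{proof}

\subsection{Vanishing of the winding number}

\begin{proposition}\label{prop:winding}
If $\D+C$ is invertible, then $\Phi_\eps(C)=0$ for every $\eps>0$.
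\end{proposition}

\begin{proof}
We omit the index $\eps$. Consider the $C^*$-algebras
\begin{align*}
Z&=\{(a,b)\in A\oplus C([0,1],N)\mid b(j)=\pi_j(a)\text{ for }j=0,1\},\\
\K_Z&=\{(a,b)\in \K(\E)\oplus C([0,1],\K_N)\mid b(j)=\pi_j(a)\text{ for }j=0,1\}.
\end{align*}

\emph{An index that vanishes.} Define a bundle $\W$ of $Z$-modules over $X$ by
\[
\W_x=\{(\ell,b)\in(v^*\LL)_x\oplus C([0,1],N)\mid
b(j)=\theta_j(\ell\otimes1)\text{ for }j=0,1\}.
\]
It is locally trivial with fibre $Z$. Indeed, let $e$ be a local unitary frame of
$v^*\LL$. The unitary group of $N$ is connected, so near any point we can join
$\theta_0(e\otimes1)$ to $\theta_1(e\otimes1)$ by paths of unitaries depending smoothly
on $x$. Together with $e$, these paths form a unitary frame of $\W$.

The flat connection of $v^*\LL$ and the connections $d+\omega_s$ define a unitary
connection on $\W$. The two components of $D_{\kappa^*\W}$ are $\D$ and $(D_s)_s$. Its
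index class is zero by \eqref{eq:index} and \eqref{eq:zero}. Taking components maps
the compact operators of $L^2(M;E\otimes\kappa^*\W)$ to $\K_Z$. Thus
$(U(\D),U(D_s))$ represents $0$ in $K_1(\K_Z)$. Using the homotopy given by $tC$,
$0\le t\le1$, we conclude that $(U(\D+C),U(B_s))$ represents $0$ as well.

\emph{A loop.} Since $\D+C$ is invertible, $h$ is continuous on its spectrum, and
$H=h(\D+C)$ lies in $\K(\E)$. Put $H_s=(1-s)h(B_0)+s\,h(B_1)$. Then $(H,H_s)$ is a
self-adjoint element of $\K_Z$. Multiply the previous unitary by $e^{i\pi(H,H_s)}$. By
\eqref{eq:hU} the product is $(1,Y)$, where
\[
Y_s=e^{i\pi H_s}\,U(B_s),\qquad Y_0=Y_1=1 .
\]
So the class $[Y]\in K_1(C_0((0,1),\K_N))$ maps to $0$ in $K_1(\K_Z)$. It therefore
lies in the image of the boundary map of the extension
\[
0\to C_0((0,1),\K_N)\to\K_Z\to\K(\E)\to0 .
\]
Under Morita equivalence and Bott periodicity, this boundary map is
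$\pm(\pi_{1*}-\pi_{0*})\colon K_0(A)\to K_0(N)=\RR$. It vanishes by Lemma
\ref{lem:traces}. Hence $[Y]=0$ and $w(Y)=0$.

\emph{Its winding number.} The path $e^{i\pi H_s}$ has winding number
$\frac12\Tr(H_1-H_0)$. Since $U^{-1}U'=2i\sqrt\pi\,\eps e^{-\eps^2x^2}$, Lemma
\ref{lem:calculus} shows that the path $U(B_s)$ has winding number
$\frac\eps{\sqrt\pi}\int_0^1\Tr(\dot B_se^{-\eps^2B_s^2})ds$. Therefore
$\Phi_\eps(C)=2w(Y)=0$.
\end{proof}

If $\D$ itself is invertible, Lemma \ref{lem:limit-eps} and Proposition
\ref{prop:winding} already give $\eta_{\tau_0}(D)=\eta_{\tau_1}(D)$. The next two
sections are needed only for the signature operator.

\section{A linear perturbation of the signature operator}\label{sec:sign}

No assumption on $\mu$ is made in this section.

\subsection{The upper half of the de Rham complex}

Let $S=i^mc(e_1)\cdots c(e_n)$ be the chirality operator on complex differential
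forms, where $e_1,\dots,e_n$ is an oriented orthonormal frame \cite[\S3.6]{BGV}. On
$p$-forms, $S$ is the Hodge star times a constant depending only on $n$ and $p$. It
is a self-adjoint involution, and since $n$ is odd,
\[
d^*=SdS,\qquad S\Delta=\Delta S .
\]
The odd signature operator is $\Dsign=Sd+dS=S(d+d^*)$.\footnote{The versions in
\cite{APS} and \cite{PS} are obtained from this one by conjugating with scalars of
modulus one in each degree, possibly changing the sign, and possibly restricting
to even forms. This multiplies all eta invariants by one non-zero constant.}
It commutes with $S$ and with the parity of the degree, and the parity operator
exchanges the two eigenspaces of $S$. Hence $\Dsign$ consists of two copies of the
Dirac-type operator
\[
D_M=(d+d^*)|_{\ker(S-1)} .
\]
We identify the forms of degree $\ge m$ with $\ker(S-1)$ by the isometry
$x\mapsto(x+Sx)/\sqrt2$. For $x=x_m+\dots+x_n$ we then have
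\begin{equation}\label{eq:half}
(D_Mx)_p=dx_{p-1}+d^*x_{p+1}\quad(p\ge m),\qquad\text{where }x_{m-1}:=Sx_m .
\end{equation}
Moreover $D_M^2=\Delta$. All this remains true with coefficients in a flat unitary
bundle.

\subsection{The perturbation}

Let $f\colon M'\to M$ be a smooth orientation preserving homotopy equivalence, and
let $u'=u\circ f$. On $M\sqcup(-M')$ we consider the Dirac-type operator
$D=D_M\oplus(-D_{M'})$. Its twisted version $\D$ acts on the module $\E$ of pairs of
forms of degree $\geq m$. We define
\begin{equation}\label{eq:C}
T=f^*\circ e^{-\Delta},\qquad C=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}.
\end{equation}
The operator $T$ preserves degrees. Its Schwartz kernel is the pull-back of the heat
kernel of $M$ in the first variable, and so is smooth. Thus $T$ is bounded and
adjointable, and $T$ and $T^*$ take values in smooth forms.

\begin{theorem}\label{thm:perturbation}
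The operator $C$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $\D+tC$ is invertible for every $t>0$.
\item There is a unitary on $\E$ that commutes with $\D$ and anticommutes with $C$.
\item For each unital representation of $A$ on a Hilbert space $\mathcal H$, the
compression of $C$ to the kernel of $\D$ in $\E\otimes_A\mathcal H$ is injective.
\end{enumerate}
\end{theorem}

We first work in a fixed representation $\mathcal H$. The elements of
$\E\otimes_A\mathcal H$ are $L^2$-forms with coefficients in the flat Hilbert space
bundle $\tilde M\times_\Gamma\mathcal H$ and in its pull-back to $M'$. On smooth forms
of all degrees, $T$ has two properties.
\begin{enumerate}
\item[(T1)] \emph{$T$ commutes with $d$ and induces a bijection on
$\ker d/\operatorname{im}d$.}

For $f^*$ this is the homotopy invariance of de Rham cohomology. The heat operator
is chain homotopic to the identity, by means of $d^*\int_0^1e^{-r\Delta}dr$.
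\item[(T2)] $\ip{TS\alpha,ST\alpha}=\norm{e^{-\Delta}\alpha}^2$.

Up to a constant depending on the degree, $\ip{\beta,S\alpha}$ is the integral of
the wedge product of $\beta$ and $\alpha$, with the coefficients paired by the inner
product of $\mathcal H$. Since $f$ has degree one,
$\ip{f^*\beta,Sf^*\alpha}=\ip{\beta,S\alpha}$. Now use $Se^{-\Delta}=e^{-\Delta}S$.
\end{enumerate}

\begin{lemma}\label{lem:kernel}
For $t>0$ the operator $\D+tC$ is injective on $\E\otimes_A\mathcal H$.
\end{lemma}

\begin{proof}
We write $T$ for $tT$. This preserves (T1) and multiplies the right side of (T2) by
$t^2$. Let $(x,y)$ be in the kernel. By elliptic regularity, $x$ and $y$ are smooth.
With the convention of \eqref{eq:half} we have, for $p\ge m$,
\begin{align}
dx_{p-1}+d^*x_{p+1}&=-T^*y_p,\label{eq:E1}\\
dy_{p-1}+d^*y_{p+1}&=Tx_p.\label{eq:E2}
\end{align}
Pair \eqref{eq:E1} in degree $p+1$ with $dx_p$. Exact and coexact forms are
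orthogonal, and $Td=dT$, so
\begin{equation}\label{eq:pair}
\norm{dx_p}^2+\ip{Tx_p,d^*y_{p+1}}=0\qquad(p\ge m-1).
\end{equation}
For $p\ge m$, the second term is $\norm{d^*y_{p+1}}^2$ by \eqref{eq:E2}. Hence
\[
dx_p=0,\qquad d^*y_{p+1}=0,\qquad dy_{p-1}=Tx_p\qquad(p\ge m).
\]
In particular $d^*y_m=Sdy_{m-1}=STx_m$. For $p=m-1$, the second term of
\eqref{eq:pair} is therefore
\[
\ip{TSx_m,STx_m}=t^2\norm{e^{-\Delta}x_m}^2 .
\]
It follows that $x_m=0$. Consequently $x_{m-1}$, $dy_{m-1}$ and $d^*y_m$ vanish. For
$x=\sum_{p\ge m}x_p$ and $y=\sum_{p\ge m}y_p$ we have now shown
\[
dx=0,\qquad dy=Tx,\qquad d^*y=0,\qquad d^*x+T^*y=0 .
\]

By (T1), the first two equations imply $x=da$ for some $a$. Then $y-Ta$ is closed. By
(T1) again, after adding a closed form to $a$ we have $y=Ta+db$ for some $b$. The last
two equations give
\[
\norm x^2+\norm y^2=\ip{a,d^*x+T^*y}+\ip{b,d^*y}=0.\qedhere
\]
\end{proof}

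\begin{proof}[Proof of Theorem \ref{thm:perturbation}]
(a) Suppose that $0$ is in the spectrum of $\D+tC$. Then $(1+(\D+tC)^2)^{-1}$ is a
positive element of norm one in $\K(\E)$. Some state takes the value $1$ on it, and
the GNS vector of this state is fixed by it. By Morita equivalence, every
non-degenerate representation of $\K(\E)$ has the form $\E\otimes_A\mathcal H$
\cite{Ri}. So $\D+tC$ has a kernel in such a space, contrary to Lemma
\ref{lem:kernel}.

(b) Take $\operatorname{diag}(1,-1)$.

(c) The kernel of $\D$ consists of the harmonic forms of degree $\geq m$ on $M$ and
$M'$. The compression of $C$ is off-diagonal with entries $T_0$ and $T_0^*$, where
$T_0\alpha$ is the harmonic part of $T\alpha$. It suffices to show that $T_0$ is
bijective. A closed form differs from its harmonic part by an $L^2$-limit of exact
forms, and $T$ preserves such limits. Hence $T_0$ is onto by (T1). If $\alpha$ is
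harmonic and $T_0\alpha=0$, then $T\alpha$ is a limit of exact forms. So $ST\alpha$ is a
limit of coexact forms and is orthogonal to the closed form $TS\alpha$. By (T2),
$\alpha=0$.
\end{proof}

\section{From perturbed to unperturbed eta-invariants}\label{sec:limit}

\begin{theorem}\label{thm:rigid}
Let $\mu$ satisfy the hypothesis of Theorem \ref{thm:main}. Let $D$ be a Dirac-type
operator for which some bounded self-adjoint operator $C$ has properties
{\rm(a), (b), (c)} of Theorem \ref{thm:perturbation}. Then
$\eta_{\tau_0}(D)=\eta_{\tau_1}(D)$ for all tracial states $\tau_0,\tau_1$ of $A$.
\end{theorem}

By (a), $\Ind\D=0$, so the set-up of Subsection \ref{subsec:setup} applies. We need
one lemma.

\begin{lemma}\label{lem:limit-t}
Let $j\in\{0,1\}$, $B=D_j$ and $W=\pi_j(C)$. For each $\eps>0$,
\[
\lim_{t\downarrow0}\Tr h_\eps(B+tW)=\Tr h_\eps(B).
\]
\end{lemma}

\begin{proof}
Write $h_\eps=G\psi$ with $G(x)=e^{-\eps^2x^2}$. Then $|\psi|\le1$, and $\psi-\sgn$ is
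continuous and vanishes at $0$. Let $P$ be the projection onto $\ker B$. It has finite
trace because $P\le G(B)$. By Lemma \ref{lem:calculus}, $G(B+tW)\to G(B)$ in trace
norm. Therefore
\begin{equation}\label{eq:split}
\Tr h_\eps(B+tW)=\Tr\bigl((G(B)-P)\,\psi(B+tW)\bigr)+\Tr\bigl(P\,\psi(B+tW)\bigr)+o(1).
\end{equation}

The first term is $\int\psi\,d\nu_t$, where $\nu_t$ is the finite positive measure
$\phi\mapsto\Tr((G(B)-P)\phi(B+tW))$. The resolvents converge in norm and the total
mass is constant, so $\nu_t\to\nu_0$ weakly. The measure $\nu_0$ has no atom at $0$,
which is the only discontinuity of $\psi$. Hence the first term tends to
$\int\psi\,d\nu_0=\Tr h_\eps(B)$.

The second term is $\int\psi(tx)\,d\sigma_t(x)$, where $\sigma_t$ is the measure
$\phi\mapsto\Tr(P\phi(t^{-1}B+W))$. Let $W_0$ be the compression of $W$ to $\ker B$, and
let $\sigma$ be the measure $\phi\mapsto\Tr(P\phi(W_0))$. We claim that
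$\sigma_t\to\sigma$ weakly. Fix $z\notin\RR$. The operators
$R_t=(t^{-1}B+W-z)^{-1}$ are uniformly bounded, and for $\zeta$ in the domain of $B$,
\[
R_tB\zeta=t\zeta-tR_t(W-z)\zeta\longrightarrow0 .
\]
So $R_t(1-P)\to0$ strongly. For $\xi\in\ker B$ we have
$\xi=R_t(W_0-z)\xi+R_t(1-P)W\xi$. Thus $R_tP\to(W_0-z)^{-1}P$ strongly. Since
$\Tr(P\,\cdot\,)$ is a normal functional, the Stieltjes transforms of the $\sigma_t$
converge to that of $\sigma$. All these measures have mass $\Tr P$, and the claim
follows.

By (c), $\sigma$ has no atom at $0$, and by (b) it is symmetric. The functions
$\psi(tx)-\sgn(x)$ are uniformly bounded and tend to $0$ uniformly on compact sets.
So the second term of \eqref{eq:split} tends to $\int\sgn\,d\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By (a) and Proposition \ref{prop:winding}, $\Phi_\eps(tC)=0$ for all $t,\eps>0$. Let
$t\to0$ with $\eps$ fixed. Lemma \ref{lem:limit-t} applies to the first two terms of
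$\Phi_\eps(tC)$, and Lemma \ref{lem:calculus} to the third. We obtain
$\Phi_\eps(0)=0$. Now let $\eps\to0$ and use Lemma \ref{lem:limit-eps}.
\end{proof}

\section{Vanishing and homotopy invariance of rho-invariants}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The bundle $u^*\LL$ is flat, so the Lichnerowicz formula reads
$\D^2=\nabla^*\nabla+\frac14\mathrm{scal}$. Hence $\D$ is invertible \cite{Ro}. Apply
Proposition \ref{prop:winding} with $C=0$, and then Lemma \ref{lem:limit-eps}.

(2) We may assume that $f$ is smooth and that $u'=u\circ f$. Theorems
\ref{thm:perturbation} and \ref{thm:rigid} apply to $D=D_M\oplus(-D_{M'})$, and
$2\eta_\tau(D)=\eta_\tau(\Dsign_M)-\eta_\tau(\Dsign_{M'})$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:APS}, \ref{thm:L2} and \ref{thm:deloc}]
It suffices to write each invariant as a linear combination of differences
$\eta_{\tau}-\eta_{\tau'}$, with $\tau$ and $\tau'$ tracial states of the relevant
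algebra.

For a representation $\lambda\colon\Gamma\to U(d)$, the function
$\tau_\lambda=\frac1d\tr\circ\lambda$ is a tracial state of $C^*\Gamma$, and
$\eta(D_\lambda)=d\,\eta_{\tau_\lambda}(D)$. This gives Theorem \ref{thm:APS}.
Comparing $\tau_\Gamma$ with the trivial representation gives Theorem \ref{thm:L2}.

Finally, let $\ip g\neq\{1\}$ have $\ell$ elements. The element
$z=\frac1\ell\sum_{\gamma\in\ip g}\gamma^{-1}$ of $C^*_{\rm red}\Gamma$ is central, with
$\norm z\le1$ and $\tau_\Gamma(z)=0$. Its real and imaginary parts $z_1,z_2$ have the
same three properties. Hence $\tau^{(j)}(a)=\tau_\Gamma(a(1+z_j))$ defines a tracial
state of $C^*_{\rm red}\Gamma$. The characteristic function of $\ip g$ is
\[
\ell\,\tau_\Gamma(\,\cdot\,z)=\ell\,(\tau^{(1)}-\tau_\Gamma)+i\ell\,(\tau^{(2)}-\tau_\Gamma).
\]
This gives Theorem \ref{thm:deloc}.
\end{proof}

\begin{remark}
The vector-valued statements \cite[Theorems 11.1 and 12.1]{PS} follow as well. They
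concern finitely many positive traces $\tau_j$ on $C^*\Gamma$ with values in abelian von
Neumann algebras $Z_j$, and continuous homomorphisms $\beta_j\colon Z_j\to V$ to a
topological vector space, with $\sum_j\beta_j\tau_j(1)=0$. Let $D$ be either of the two
operators in the proof of Theorem \ref{thm:main}. The composition of $\tau_j$ with a
normal state of $Z_j$ is a multiple of a tracial state. So Theorem \ref{thm:main} gives
$\eta_{\tau_j}(D)=\eta(D)\,\tau_j(1)$ in $Z_j$, and therefore
$\sum_j\beta_j\eta_{\tau_j}(D)=0$.
\end{remark}

\begin{remark}
The argument needs bounded traces. It does not address the supplementary results of
\cite[\S13]{PS} on infinite conjugacy classes and higher rho-invariants. For classes of
polynomial growth see also \cite{XY}.
\end{remark}

\appendix
\section{Index theory: two verifications}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:calculus}]
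Let $q=n+1$ and $B=D+V$. By Weyl's law, $(D+i)^{-1}$ lies in
$N_\infty\cap L^q(N_\infty,\Tr)$. By the resolvent identity, $R=(B+i)^{-1}$ is a $C^1$
function of $V$ with values in this space. Its derivative in the direction $W$ is
$-RWR$. By H\"older's inequality, $R^q$ is $C^1$ with values in $\J$.

Write $g(x)=(x+i)^{-q}g_1(x)$, where $g_1(x)=\int\hat g_1(\xi)e^{i\xi x}d\xi$ is a Schwartz
function. By Duhamel's formula, $g_1(B)$ is $C^1$ in operator norm, with derivative
\[
i\int\hat g_1(\xi)\int_0^\xi e^{irB}\,W\,e^{i(\xi-r)B}\,dr\,d\xi .
\]
So $g(B)=R^qg_1(B)$ is $C^1$ with values in $\J$. By the product rule and cyclicity, the
trace in the statement equals
\[
\Tr\bigl(W\phi(B)\,(-qR^{q+1}g_1(B)+R^qg_1'(B))\bigr)=\Tr\bigl(W\phi(B)g'(B)\bigr).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}, given the matrix case]
The construction of the heat kernel \cite[Chapter 2]{BGV} works with coefficients in
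any unital $C^*$-algebra. It gives an asymptotic expansion
$\sum_{k\ge0}a_k\,\eps^{2(k-m+1)}$ of the expression under the limit. Each $a_k$ is the
integral over $M$ of the trace of a polynomial in $\omega_0$, $\omega_1$ and their
derivatives, and this polynomial does not depend on the algebra. We must show that
$a_k=0$ for $k<m-1$ and that $a_{m-1}=\int_M\AS(D)\wedge\CS(\omega_0,\omega_1)$.

Both sides of these identities are continuous in the $C^\infty$ topology. So we may
assume that $\omega_j=\sum_i\alpha_{ji}X_i$ is a finite sum, with real one-forms
$\alpha_{ji}$ and skew-adjoint $X_i\in N$. For fixed $\alpha_{ji}$, each identity has the
form $\tr_NQ(X_1,X_2,\dots)=0$, with $Q$ a noncommutative polynomial independent of $N$.

By the matrix case, the trace of $Q$ vanishes on all tuples of skew-Hermitian matrices.
It then vanishes on all tuples of matrices, and the same holds for each homogeneous
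part of $Q$. Given a word $X_{i_1}\cdots X_{i_\ell}$, substitute the $\ell\times\ell$
matrices $X_i=\sum_{a:\,i_a=i}e_{a,a+1}$, with indices modulo $\ell$. Among the words of
length $\ell$, exactly the cyclic rotations of the given one then have non-zero trace.
So the coefficients of $Q$ sum to zero over each rotation class. This means that $Q$ is a
sum of commutators, and therefore $\tr_NQ=0$.
\end{proof}

\end{document}
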